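# Minimax Optimality of Maximum Likelihood for Estimating a Channel From Likelihood Ratio Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Blackwell measure of a channel with $M$ inputs determines the best achievable performance in every decision problem based on the channel output. For $M=2$ it is equivalent to the optimal receiver operating characteristic (ROC) curve. We study its estimation from independent samples of the vector of likelihood ratios. The maximum likelihood estimator is shown to be minimax optimal within a factor $C\sqrt M$, simultaneously for every integral probability metric, every sample size, and every allocation of the samples among the inputs. The order $\sqrt M$ cannot be improved. The minimax rate in Le Cam's distance is then determined. For $n$ evenly allocated samples it is $n^{-1/2}$ if $M\le4$, $\sqrt{(\log n)/n}$ if $M=5$, and $n^{-2/(M-1)}$ if $M\ge6$. The same rates hold if one input is never sampled. Matching bounds for decision problems with a given number of actions, and finite sample confidence bounds, are also obtained.

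## I. Introduction

Consider a channel with $M\ge 2$ inputs and output $X$, or equivalently an experiment with hypotheses $H_1,\dots,H_M$. Let $g_j$ be the density of $X$ under $H_j$. The normalized likelihood vector
$$R=\frac{(g_1(X),\dots,g_M(X))}{g_1(X)+\dots+g_M(X)}$$
is a sufficient statistic, and its distributions under the $M$ hypotheses are encoded by a single measure, the Blackwell measure [2]. This measure determines the optimal ROC surface, every Bayes risk, and the mutual information for every input distribution.

Our problem is to estimate the Blackwell measure from independent samples of $R$. Such samples are available whenever the channel can be simulated and the densities are known up to a common factor. Access to likelihood ratios matters: from samples of $X$ alone, even the binary ROC curve cannot be tested without structural assumptions [5].

Hajek and Kang [1] introduced the problem for $M=2$. They derived the maximum likelihood (ML) estimator of the ROC curve, proved that it is consistent in the Lévy metric, and obtained finite sample bounds for several other estimators. The ML estimator performed best in their simulations, although, as they point out, general theory gives no reason to expect this for an infinite-dimensional parameter. They closed by asking about other canonical descriptions of a channel and other metrics. We show that the choice of metric does not affect the answer: for fixed $M$, the ML estimator is minimax optimal up to a constant for all integral probability metrics at once.

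The estimator belongs to a known family, which includes Vardi's estimator for biased sampling [6], empirical likelihood [7], and the likelihood approach to Monte Carlo integration, for which Tan [8] proved asymptotic efficiency for a fixed integrand. Our analysis compares it with the importance sampling weights of Veach and Guibas [9]. The comparison needs a likelihood ratio estimate that is free of the sample size. A sharp estimate of that kind for one parameter was recently proved by Ming et al. [10].

The principal metric we evaluate is Le Cam's distance [3], [4], which compares two channels over all decision problems and reduces to the Lévy metric when $M=2$. It leads to the empirical process indexed by convex Lipschitz functions of $M-1$ variables. Chaining with Bronshtein's entropy bound [12] gives the right order for that process except in dimension four, where it gives $(\log n)/\sqrt n$; see, for example, [13]. We show that the right order there is $\sqrt{(\log n)/n}$, in analogy with the Ajtai–Komlós–Tusnády theorem for Lipschitz functions on the plane [14]. The exponent $2/(M-1)$ also occurs in the quantization of a known channel [11].

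The main contributions are the optimality of the ML estimator for all metrics, with the sharp dependence on $M$ (Proposition 2), and the minimax rates in Le Cam's distance (Proposition 3). Ideas taken from other work are credited where they are used.

Section II gives preliminaries. Section III describes the ML estimator and states its optimality. Section IV gives the rates, and Section V gives conclusions. The proofs are in the appendices.

## II. Preliminaries About Blackwell Measures

### A. The Blackwell measure and the observations

Let $S$ be the probability simplex in $\mathbb R^M$, with vertices $e_1,\dots,e_M$, and let $d=M-1$. The *Blackwell measure* $\nu$ is the sum over $j$ of the distributions of $R$ under $H_j$. The distribution of $R$ under $H_j$ is then $r_j\,\nu(dr)$, so $\int r\,d\nu=\mathbf 1$, the all-ones vector, and $\nu(S)=M$. Conversely, every measure on $S$ with $\int r\,d\nu=\mathbf 1$ is the Blackwell measure of a channel.

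Fix nonnegative integers $\mathbf n=(n_1,\dots,n_M)$ with sum $n\ge1$. We observe independent $R_1,\dots,R_n$, of which $n_j$ are generated under $H_j$. Estimators may use the labels of the observations. For Borel $\varphi\ge0$,
$$\mathbb E\sum_i\varphi(R_i)=\int\varphi(r)\langle\mathbf n,r\rangle\,\nu(dr).\tag{1}$$

### B. Metrics and risks

Let $\mathcal F$ be a countable family of bounded Borel functions on $S$, or an arbitrary family of continuous functions. It defines the integral probability (pseudo)metric
$$\|\nu-\nu'\|_{\mathcal F}=\sup_{f\in\mathcal F}\Big|\int f\,d\nu-\int f\,d\nu'\Big|.$$
Examples are the Kolmogorov–Smirnov distance between likelihood ratio distributions, the 1-Wasserstein distance between Blackwell measures, and the largest error in mutual information over all input distributions.

Let $A\subset S$ be a Borel set containing the vertices, and let $\mathcal B(A)$ be the set of Blackwell measures carried by $A$. The minimax risk is
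$$\mathcal R^*(\mathcal F)=\inf_{\hat\theta}\sup_{\nu\in\mathcal B(A)}\mathbb E\sup_{f\in\mathcal F}\Big|\hat\theta(f)-\int f\,d\nu\Big|.$$
The estimator $\hat\theta$ may depend on $\mathcal F$, $A$ and $\mathbf n$, and need not come from a measure.

### C. Le Cam's distance

Let $\Psi_k$ be the set of functions
$$\psi(r)=\max_{1\le a\le k}\sum_j\pi_ju_{ja}r_j,\qquad \pi\in S,\quad u\in[0,1]^{M\times k},$$
and let $\Psi_\infty=\bigcup_k\Psi_k$. The integral $\int\psi\,d\nu$ is the optimal expected payoff for the prior $\pi$ and payoff matrix $u$. Write $\Delta_k(\nu,\nu')=\|\nu-\nu'\|_{\Psi_k}$.

The following interpretations are classical [3], [4].

- $\Delta_\infty$ is Le Cam's distance. It is the least $\delta$ such that each channel can simulate the other, by randomizing its output, within total variation $\delta$ for every input.
- $\Delta_M$ is the Hausdorff distance between the two sets of achievable confusion matrices, with matrices compared by the largest total variation distance between corresponding rows.
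- If $M=2$, then $\Delta_k$ is the Lévy distance between the ROC curves for every $k\ge2$.

## III. The ML Estimator of the Blackwell Measure

### A. Description of the estimator

The likelihood of the observations is $\prod_i\nu(\{R_i\})$ times a factor that does not involve $\nu$. Let $\Lambda=nS$.

**Proposition 1.** *Let $\hat\lambda$ maximize $\sum_i\log\langle\lambda,R_i\rangle$ over $\Lambda$. Put $w_i=1/\langle\hat\lambda,R_i\rangle$ and $b=\mathbf 1-\sum_iw_iR_i$. Then $b\ge0$, and*
$$\hat\nu=\sum_{i=1}^nw_i\delta_{R_i}+\sum_{j=1}^Mb_j\delta_{e_j}$$
*is a Blackwell measure of maximum likelihood.*

The weights $w_i$ are unique, by strict concavity of the logarithm. Other maximizers can differ only in how the remainder $b$ is placed, and "the ML estimator" will always mean $\hat\nu$. For $M=2$ it is the estimator of [1]. Let
$$\mathcal R_{\rm ML}(\mathcal F)=\sup_{\nu\in\mathcal B(A)}\mathbb E\|\hat\nu-\nu\|_{\mathcal F}.$$

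### B. Optimality for every metric

For a function $f$ on $S$, let $\tilde f(r)=f(r)-\sum_jf(e_j)r_j$. Then $\tilde f$ vanishes at the vertices, and $\int f\,d(\nu-\nu')=\int\tilde f\,d(\nu-\nu')$ for Blackwell measures $\nu,\nu'$.

Call a finite list of points $r^a\in A$ (repetitions allowed) and weights $p_a\ge0$ *admissible* if
$$p_a\langle\mathbf n,r^a\rangle\le1\ \text{ for all }a,\qquad \sum_ap_ar^a\le\mathbf 1\ \text{ coordinatewise}.$$
Throughout, $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform signs. Define
$$\rho(\mathcal F)=\sup_{\text{admissible lists}}\ \mathbb E\sup_{f\in\mathcal F}\Big|\sum_a\varepsilon_ap_a\tilde f(r^a)\Big|.$$

**Proposition 2.** *There is an absolute constant $C$ such that, for all $M$, $\mathbf n$, $A$ and $\mathcal F$,*
$$\tfrac18\,\rho(\mathcal F)\le\mathcal R^*(\mathcal F)\le\mathcal R_{\rm ML}(\mathcal F)\le C\sqrt M\,\rho(\mathcal F).$$
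*In particular, $\mathcal R_{\rm ML}(\mathcal F)\le8C\sqrt M\,\mathcal R^*(\mathcal F)$.*

**Example 1 (the factor $\sqrt M$ is necessary).** Let $d\ge2$ and $A=S$. Let $X=j$ under $H_j$ for $j\le d$, and let $X$ be uniform on $\{1,\dots,d\}$ under $H_M$. Take $d$ samples, all under $H_M$, and let $\mathcal F$ consist of $f(r)=r_M1\{r\ne e_M\}$.

The likelihood vector of the symbol $j$ is $(de_j+e_M)/(d+1)$. No Blackwell measure gives it more mass than $\nu$ does, so $\hat\nu$ gives each observed vector its true mass. Thus $\int f\,d(\nu-\hat\nu)$ is the fraction of unobserved symbols, whose mean is $(1-1/d)^d\ge1/4$. On the other hand, for every channel, $\int f\,d\nu$ is the probability of an event under $H_M$, so $\mathcal R^*\le1/(2\sqrt d)$. Hence $\mathcal R_{\rm ML}\ge\frac12\sqrt{M-1}\,\mathcal R^*$.

**Remark 1.**

1. The ML estimator uses neither $\mathcal F$, nor $A$, nor the labels, nor the allocation $\mathbf n$. Because $A$ is arbitrary, it adapts to likelihood vectors confined to a finite set or to a surface of low dimension.
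2. If $n_j\ge\log M$ for all $j$, then (4) below shows that the linear estimator $\sum_jf(e_j)+\sum_i\tilde f(R_i)/\langle\mathbf n,R_i\rangle$ has risk at most $8\rho(\mathcal F)$. In that case $\rho$ determines the minimax risk up to absolute constants.

## IV. Rates of Convergence in Le Cam's Distance

In this section $A=S$. Define
$$\Gamma_d(N)=\begin{cases}1&d\le3,\\ \sqrt{\log(eN)}&d=4,\\ N^{1/2-2/d}&d\ge5.\end{cases}$$

**Proposition 3.** *Number the hypotheses so that $n_1\le\dots\le n_M$, and suppose $n_2\ge1$. There are $c,C>0$ depending only on $M$ such that, for $2\le k\le\infty$,*
$$c\max_{2\le l\le M}\frac{\Gamma_{l-1}(k\wedge n_l)}{\sqrt{n_l}}\le\mathcal R^*(\Psi_k)\le\mathcal R_{\rm ML}(\Psi_k)\le C\,\frac{\Gamma_{M-1}(k\wedge n_2)}{\sqrt{n_2}}.$$
*Moreover, for every channel and every $x>0$,*
$$\mathbb P\Big\{\Delta_k(\hat\nu,\nu)>C\,\frac{\Gamma_{M-1}(k\wedge n_2)+\sqrt x}{\sqrt{n_2}}\Big\}\le2e^{-x}.$$

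**Corollary 1.** *Fix $M$. If all but at most one of the hypotheses receive at least a fixed positive fraction of the samples, the minimax risk in $\Delta_k$ has order $\Gamma_{M-1}(k\wedge n)/\sqrt n$, uniformly in $k\ge2$. In particular, for $n\ge2$,*
$$\mathcal R^*(\Psi_\infty)\asymp\mathcal R_{\rm ML}(\Psi_\infty)\asymp\begin{cases}n^{-1/2}&M\le4,\\ \sqrt{(\log n)/n}&M=5,\\ n^{-2/(M-1)}&M\ge6.\end{cases}$$
*If $M\le4$, or if $k$ is fixed and finite, both risks have order $n_2^{-1/2}$ for every allocation with $n_2\ge1$.*

Thus the ROC surface can always be estimated at the parametric rate, governed by the second smallest sample count. This extends the observation in [1] that one of two hypotheses need not be sampled. The whole channel can be estimated at that rate only when it has at most four inputs.

The upper bound rests on an inequality for convex functions. Let $B$ be the closed unit ball of $\mathbb R^d$. Let $\mathcal C$ be the set of convex 1-Lipschitz functions on $\mathbb R^d$ that vanish at $0$. Let $\mathcal C_k$ consist of those that are maxima of at most $k$ affine functions with slopes in $B$. We write $|\cdot|$ for both Euclidean norm and Lebesgue measure.

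**Proposition 4.** *There is $C$ depending only on $d$ such that, for all finite $k,N\ge1$, all $x_1,\dots,x_N\in B$, and all $a\in\mathbb R^N$,*
$$\mathbb E\sup_{f\in\mathcal C_k}\Big|\sum_i\varepsilon_ia_if(x_i)\Big|\le C\,\Gamma_d(k)\,|a|.$$

**Remark 2.** The difficult case is $d=4$. A convex function agrees with a $C^{1,1}$ function outside a set of small volume, and $C^{1,1}$ functions can be handled by Fourier series. We cover the exceptional set by ellipsoids. On each one the function is again a member of $\mathcal C$, after an affine change of variables, subtraction of an affine function, and division by a height $h$. The sum of the squared heights is small, so the best constant in the inequality is bounded in terms of a small multiple of itself.

## V. Conclusions and Future Directions

For a fixed number of inputs, maximum likelihood is minimax optimal up to a constant in every integral probability metric. In Le Cam's distance the optimal rate ceases to be parametric at five inputs.

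Two questions remain. We have not evaluated $\rho(\Psi_\infty)$ for strongly unbalanced allocations with $M\ge5$, although Proposition 2 shows that ML is optimal there too. Also, our constants are not optimized and our bounds concern the worst channel, so they do not predict the numerical constants observed for particular channels in [1].

## Appendix A. Proofs for Section III – The ML Estimator

We use the symmetrization and contraction inequalities for Rademacher sums [18], and Khintchine's inequality in the form $\mathbb E|\sum\varepsilon_ac_a|\ge|c|/\sqrt3$.

### A. Derivation of the estimator

*Proof of Proposition 1.* The first order condition at $\hat\lambda$ in the direction of $ne_j$ is $\sum_iw_iR_{ij}\le1$. So $b\ge0$, and $\hat\nu$ is a Blackwell measure. Given any Blackwell measure $\nu'$, let $w_i'$ be $\nu'(\{R_i\})$ divided by the multiplicity of $R_i$ in the sample. Then
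$$\sum_iw_i'/w_i\le\int\langle\hat\lambda,r\rangle\,d\nu'=n,$$
so $\prod w_i'\le\prod w_i$ by the arithmetic–geometric mean inequality. For $\nu'=\hat\nu$ we have $w_i'\ge w_i$, so the bound is attained. ∎

### B. The ML weights are close to the importance sampling weights

Put $v_i=1/\langle\mathbf n,R_i\rangle$, which is finite almost surely, and
$$t_i=\frac{v_i}{w_i},\qquad T_i=\frac{(t_i-1)^2}{t_i(t_i+1)},\qquad T=\sum_iT_i.$$

**Lemma 1.** $\mathbb Ee^{T/32}\le4^d$. *In particular,* $\mathbb ET\le45d$.

The proof uses a bounded transform of the likelihood ratio, as in [15], and shrinks the simplex toward the maximizer, as in [16].

*Proof.* Let $q(t)=(t-1)/(t+1)$. It is concave on $[0,\infty)$, satisfies $|q|\le1$, and
$$q(t)=\frac{t-1}2-\frac{(t-1)^2}{2(t+1)}=\frac{1-1/t}2+\frac{(t-1)^2}{2t(t+1)}.\tag{2}$$
For $\lambda\in\Lambda$, let $q_i(\lambda)=q(v_i\langle\lambda,R_i\rangle)$, $G=\sum_iq_i$, and $D=-\mathbb EG$. Then $G$ is concave, $D$ is convex, and $D(\mathbf n)=0$.

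Since $\sum_i1/t_i=\langle\mathbf n,\sum_iw_iR_i\rangle\le n$, the last expression in (2) gives $T\le2G(\hat\lambda)$. By (1), $\mathbb E\sum_iv_i\langle\lambda,R_i\rangle\le n$, so the middle expression gives $\mathbb E\sum_iq_i^2\le2D$. Independence and the inequality $e^y\le1+y+y^2$ for $|y|\le1$ now give
$$\mathbb Ee^{sG(\lambda)}\le e^{(2s^2-s)D(\lambda)},\qquad|s|\le1.$$

Integrating over $\Lambda$ with respect to $d$-dimensional Lebesgue measure, set
$$I=\int e^{-D},\qquad Z=\int e^{G/4},\qquad Z'=\int e^{-G/8-2D}.$$
Then $\mathbb EZ'\le I$. Also $\mathbb EZ\le\int e^{-D/8}\le8^dI$, because $D(\mathbf n+(\lambda-\mathbf n)/8)\le D(\lambda)/8$. Restricting the integral $Z$ to $(\hat\lambda+\Lambda)/2$, and using concavity and then Cauchy–Schwarz,
$$Z\ge2^{-d}e^{G(\hat\lambda)/8}\int e^{G/8}\ge2^{-d}e^{G(\hat\lambda)/8}\,I^2/Z'.$$
Hence $\mathbb Ee^{G(\hat\lambda)/16}\le(2^d\,\mathbb EZ\,\mathbb EZ')^{1/2}/I\le4^d$. ∎

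### C. A variance bound

Write $\rho=\rho(\mathcal F)$ and $\bar v(r)=1/\max\{1,\langle\mathbf n,r\rangle\}$.

**Lemma 2.** *If $\mu\in\mathcal B(A)$ and $f\in\mathcal F$, then $\int\bar v\tilde f^2\,d\mu\le96\rho^2$.*

*Proof.* We round $\mu$ to an admissible list by the alteration method of [17]. Let $(r^a)$ be the points of a Poisson process with intensity $\mu(dr)/\bar v(r)$, and put $x_{aj}=\bar v(r^a)r^a_j$. Note that $\sum_jx_{aj}\le1$. Discard $a$ if, for some $j$,
$$\sum_{a'\ne a:\ x_{a'j}\le x_{aj}}x_{a'j}>3.$$

Given a point of the process, the other points form a Poisson process with the same intensity. Suppose $x_{aj}=x>0$, and call the displayed sum $Y$. Since $\int r_j\,d\mu=1$, we have $\mathbb Ee^{Y/x}\le e^{(e-1)/x}$, and so $\mathbb P\{Y>3\}\le e^{-1/x}\le x/e$. Summing over $j$ shows that each point is kept with conditional probability at least $1/2$.

For each $j$, consideration of the kept point with the largest $x_{aj}$ shows that the sum of $x_{aj}$ over the kept points is at most $4$. So the kept points with weights $\bar v(r^a)/4$ are admissible. Khintchine's inequality gives $\sum_{\rm kept}\bar v(r^a)^2\tilde f(r^a)^2\le48\rho^2$. The left side has mean at least $\frac12\int\bar v\tilde f^2d\mu$. ∎

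### D. Proof of Proposition 2

*Lower bound.* This is a hypercube argument of Assouad's type. Fix an admissible list, and let $\theta_a=(1+\varepsilon_a)/2$. Let $\nu_\theta$ be $\frac12\sum_a\theta_ap_a\delta_{r^a}$ plus the vertex masses that make it a Blackwell measure.

A sample from $\nu_\theta$ under $H_j$ can be generated as follows. Select the index $a$ with probability $p_ar^a_j/2$, and select no index with the remaining probability. Output $r^a$ if $a$ is selected and $\theta_a=1$, and output $e_j$ otherwise.

Let $J$ be the set of indices never selected. It is independent of $\theta$, and
$$\mathbb P\{a\in J\}\ge1-p_a\langle\mathbf n,r^a\rangle/2\ge1/2.$$
Flipping $\theta$ on $J$ preserves the joint distribution of $\theta$ and the data. The triangle inequality therefore gives
$$2\mathcal R^*\ge\frac12\,\mathbb E\sup_f\Big|\sum_{a\in J}\varepsilon_ap_a\tilde f(r^a)\Big|\ge\frac14\,\mathbb E\sup_f\Big|\sum_a\varepsilon_ap_a\tilde f(r^a)\Big|.$$
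The last step uses Jensen's inequality in $J$, followed by contraction.

*Upper bound.* We may assume $0<\rho<\infty$, since $\rho=0$ forces $\tilde f=0$ on $A$. Let $S_0=\{r:\langle\mathbf n,r\rangle<1\}$. By Lemma 2 and Cauchy–Schwarz, $\int_{S_0}|\tilde f|\,d\mu\le\sqrt{96M}\rho$ for both $\mu=\nu$ and $\mu=\hat\nu$.

Put $F_i=v_i\tilde f(R_i)1\{R_i\notin S_0\}$. By (1),
$$\int_{S\setminus S_0}\tilde f\,d(\hat\nu-\nu)=\sum_i(F_i-\mathbb EF_i)+\sum_{t_i\le1}\Big(\frac1{t_i}-1\Big)F_i-\sum_{t_i>1}\Big(1-\frac1{t_i}\Big)F_i.\tag{3}$$

For the first sum, let $m_0=\max\{1,\min_jn_j\}$ and $K_j=\sum_{R_i\notin S_0}v_iR_{ij}$. The summands of $K_j$ are independent, lie in $[0,1/m_0]$, and have total mean at most $1$. So $\mathbb Ee^{m_0K_j}\le e^{(e-1)m_0}$, and $K=\max\{1,K_1,\dots,K_M\}$ has mean at most $3+(\log M)/m_0$. The points $R_i\notin S_0$ with weights $v_i/K$ are admissible. Therefore
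$$\mathbb E\sup_f\Big|\sum_i(F_i-\mathbb EF_i)\Big|\le2\,\mathbb E\sup_f\Big|\sum_i\varepsilon_iF_i\Big|\le2\Big(3+\frac{\log M}{m_0}\Big)\rho.\tag{4}$$

For the second sum, $t_i\le1$ implies $(1/t_i-1)^2\le2T_i/t_i$. Lemma 2 applied to $\hat\nu$ gives $\sum_iF_i^2/t_i\le96\rho^2$. So the second sum has absolute value at most $\sqrt{192T}\rho$.

For the third sum, let $\tau=\rho/\sqrt M$ and $H(y)=\max_{0\le z\le1}(z|y|-\tau z^2)$. The function $H$ is 1-Lipschitz, and $0\le H(y)\le y^2/(4\tau)$. Since $t_i>1$ implies $(1-1/t_i)^2\le2T_i$, the third sum has absolute value at most $2\tau T+\sum_iH(F_i)$. By (1) and Lemma 2, $\mathbb E\sum_iF_i^2\le96\rho^2$. Symmetrization, contraction and (4) then give
$$\mathbb E\sup_f\sum_iH(F_i)\le24\rho^2/\tau+4(3+\log M)\rho.$$

Since $\mathbb ET\le45M$, each contribution has mean at most an absolute constant times $\sqrt M\rho$. ∎

## Appendix B. Proofs for Section IV – Convex Functions

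From now on, $c$ and $C$ denote positive constants that depend only on the dimension and may change from line to line.

### A. A covering by ellipsoids

For a convex $f:\mathbb R^d\to\mathbb R$ and $h>0$, let
$$\partial_hf(x)=\{y: f(x')\ge f(x)+\langle y,x'-x\rangle-h\text{ for all }x'\},$$
and let $\partial_hf(E)=\bigcup_{x\in E}\partial_hf(x)$. Every $z\in\mathbb R^d$ can be written uniquely as $x+y$ with $y\in\partial f(x)$, and the proximal map $P:z\mapsto x$ is 1-Lipschitz. Define the measure $\mu_f(D)=|P^{-1}(D)|$. If $f$ is 1-Lipschitz, then $\mu_f(sB)\le|(s+1)B|$.

**Lemma 3.** *Let $D$ be compact, $\kappa=1+\sqrt{2d}$, and $D^+=D+\kappa\sqrt hB$. Then $D$ is covered by at most $Ch^{-d/2}(|D^+|\,\mu_f(D^+))^{1/2}$ ellipsoids $E$, each satisfying*
$$|\langle x-x',y-y'\rangle|\le4h\qquad\text{for all }x,x'\in E,\quad y,y'\in\partial_hf(E).\tag{5}$$

This is a localized form of the packing bounds for Macbeath regions [19]. The use of the logarithmic Laplace transform to count volume follows [20].

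*Proof.* Let $F=f+|\cdot|^2/2$, with convex conjugate $F^*$. Put
$$\gamma(x,y)=F(x)+F^*(y)-\langle x,y\rangle,\qquad K(x)=\{y:\gamma(x,y)\le h\}=\partial_hF(x).$$
Choose $y_x\in\partial F(x)$. Strong convexity of $F$ gives
$$\tfrac12|x-P(y)|^2\le\gamma(x,y)\le\tfrac12|y-y_x|^2.\tag{6}$$
The set $K(x)$ is a convex body containing $y_x+\sqrt{2h}B$.

*Volume.* Let $L(x)=h\log\int e^{(\langle x,y\rangle-F^*(y))/h}dy$, which is finite because $F^*$ is superlinear. Let $Y_x$ have density proportional to $e^{-\gamma(x,y)/h}$. Then $\nabla L(x)=\mathbb EY_x$ and $\nabla^2L(x)=\operatorname{Cov}(Y_x)/h$. The density of $Y_x$ is at most $e/|K(x)|$. Since Gaussians maximize entropy for a given covariance, $\det\operatorname{Cov}(Y_x)\ge c|K(x)|^2$.

The function $\beta\mapsto\beta^d\int e^{-\beta\gamma(x,y)}dy$ is nondecreasing, by convexity and the substitution $y=y_x+z/\beta$. Differentiating at $\beta=1/h$ gives $\mathbb E\gamma(x,Y_x)\le dh$. By Jensen's inequality and (6), $|x-P(\nabla L(x))|\le\sqrt{2dh}$. Changing variables by the injective map $\nabla L$ yields
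$$\int_{D+\sqrt hB}|K(x)|^2dx\le Ch^d\mu_f(D^+).\tag{7}$$

*Nearby points.* Define the norm
$$\|v\|_x=h^{-1}\max_{y,y'\in K(x)}\langle v,y-y'\rangle\ \ge\ |v|/\sqrt h.$$
Convexity of $\gamma(x,\cdot)$ gives $|\langle v,y-y_x\rangle|\le\|v\|_x(h+\gamma(x,y))$ for all $y$. Suppose $x'=x+v$ with $\|v\|_x\le1/2$. In the identity
$$\gamma(x',y)=\gamma(x,y)-\langle v,y-y_x\rangle+\gamma(x',y_x),$$
the choice $y=y_{x'}$ shows that $\gamma(x',y_x)\le h/2$. For all $y$ it follows that
$$\gamma(x,y)\le2\gamma(x',y)+h,\qquad\gamma(x',y)\le\tfrac32\gamma(x,y)+h.$$
Hence $K(x')\subset y_x+3(K(x)-y_x)$, and the same holds with $x$ and $x'$ exchanged. In particular, the two norms agree within a factor of $3$.

*Packing.* Let $\delta=1/(20\sqrt d)$, and consider the balls $\{x':\|x'-x\|_x\le\delta\}$ with $x\in D$. Each lies in $D+\sqrt hB$ and, by John's theorem, has volume at least $ch^d/|K(x)|$. So the integral of $|K|$ over each ball is at least $ch^d$. By (7) and Cauchy–Schwarz, a disjoint family of these balls has at most the number of members stated in the lemma.

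Take a maximal disjoint family, with centers $x_a$. The ball of any $x\in D$ meets the ball of some $x_a$. Comparing norms through a common point gives $\|x-x_a\|_{x_a}\le\delta+9\delta=1/(2\sqrt d)$. So the John ellipsoids $E_a$ of the symmetric bodies $\{\|x-x_a\|_{x_a}\le1/2\}$ cover $D$.

Finally, if $\xi\in E_a$ and $y\in\partial_hf(\xi)$, then $\xi+y\in K(\xi)\subset y_{x_a}+3(K(x_a)-y_{x_a})$. The diameter of $E_a$ is at most $1$ in $\|\cdot\|_{x_a}$ and at most $\sqrt h$ in $|\cdot|$. So the left side of (5) is at most $3h+h$. ∎

### B. Dimension four

**Lemma 4.** *If $d=4$ and $x_1,\dots,x_N\in B$, then*
$$\mathbb E\sup_{f\in\mathcal C}\Big|\sum_i\varepsilon_ia_if(x_i)\Big|\le C|a|\sqrt{\log(eN)}.$$

*Proof.* Let $\alpha_N\le\sqrt N$ be the least constant such that the left side is at most $\alpha_N|a|$ for all choices of at most $N$ points and weights. We may assume that all $a_i$ are nonzero.

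*Step 1: smooth functions.* Let $\mathcal S$ be the set of functions $\varphi$ on $\mathbb R^4$ with $|\varphi(0)|\le1$, $|\nabla\varphi(0)|\le1$, and 1-Lipschitz gradient. We claim that
$$\mathbb E\sup_{\varphi\in\mathcal S}\Big|\sum_i\varepsilon_ia_i\varphi(x_i)\Big|\le C|a|\sqrt{\log(eN)}.\tag{8}$$
The argument is that of [21]. Multiply $\varphi$ by a fixed smooth cutoff equal to $1$ on $B$ and supported in $2B$, and regard the product as a function on the torus $[-\pi,\pi]^4$. Its Fourier coefficients satisfy $\sum_\xi(1+|\xi|^2)^2|\hat\varphi(\xi)|^2\le C$. Multiplying them by $e^{-|\xi|^2/N}$ is a Gaussian smoothing. It changes the function by at most $C/\sqrt N$, and so changes the sum by at most $C|a|$. By Cauchy–Schwarz, the expected supremum for the smoothed functions is at most
$$C|a|\Big(\sum_{\xi\in\mathbb Z^4}(1+|\xi|^2)^{-2}e^{-2|\xi|^2/N}\Big)^{1/2}\le C|a|\sqrt{\log(eN)}.$$

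*Step 2: regularization.* Let $0<\sigma\le1/2$, to be chosen later. Constants written $C$ do not depend on $\sigma$. For $f\in\mathcal C$, form the Lasry–Lions regularization [22]:
$$f^\sigma(z)=\max_x\Big(f(x)-\frac{|x-z|^2}{2\sigma}\Big),\qquad g(x)=\min_z\Big(f^\sigma(z)+\frac{|x-z|^2}{2\sigma}\Big).$$
The function $f^\sigma$ is a supremum of translates of $f$ plus constants, so it is convex and 1-Lipschitz. Its Moreau envelope $g$ is therefore convex and 1-Lipschitz, with $1/\sigma$-Lipschitz gradient. Also $f\le g\le f+\sigma/2$. In particular, $\sigma g\in\mathcal S$.

Let $\Omega=\{g>f\}$. If $x$ attains the maximum defining $f^\sigma(z)$, then $g(x)=f(x)$ and $z$ attains the minimum defining $g(x)$, so $z=x-\sigma\nabla g(x)$. The map $x\mapsto x-\sigma\nabla g(x)$ thus sends $\Omega^c$ onto $\mathbb R^4$. It is a proximal map, hence 1-Lipschitz, and it moves points by at most $\sigma$. Consequently $|\Omega^c\cap2B|\ge|(2-\sigma)B|$, and
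$$|\Omega\cap2B|\le C\sigma,\qquad\delta(x):=\operatorname{dist}(x,\Omega^c)\le\sigma.\tag{9}$$

If $y\in\partial f(x)$, the function $g(\cdot)-f(x)-\langle y,\cdot-x\rangle$ is nonnegative and has $1/\sigma$-Lipschitz gradient. So $|\nabla g(x)-y|^2\le2(g-f)(x)/\sigma$. In particular, $f$ and $g$ have the same tangent plane at each point of $\Omega^c$. Using the point of $\Omega^c$ nearest to $x$ gives
$$0\le(g-f)(x)\le\frac{\delta(x)^2}{2\sigma},\qquad|\nabla g(x)-y|\le\frac{\delta(x)}\sigma.\tag{10}$$

*Step 3: covering the exceptional set.* Take a Whitney decomposition of $\Omega$ [23, Ch. VI]. This is a partition into half-open dyadic cubes $Q$, of side $s_Q$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,\Omega^c)\le4\operatorname{diam}Q$, such that the closed concentric cubes $Q^*=\frac98Q$ lie in $\Omega$ and have bounded overlap. Keep only the cubes that meet $B$. By (9), these have $Q^*\subset2B$.

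Apply Lemma 3 to the closure of $Q$ with $h_Q=(s_Q/(16\kappa))^2$. It gives
$$L_Q\le Ch_Q^{-2}\big(|Q^*|\,\mu_f(Q^*)\big)^{1/2}$$
ellipsoids. By (10), $P^{-1}(Q^*)$ has diameter at most $Cs_Q/\sigma$, so $L_Q\le C\sigma^{-2}$. By Cauchy–Schwarz, bounded overlap, and (9),
$$\sum_QL_Qh_Q^2\le C\big(|\Omega\cap2B|\,\mu_f(2B)\big)^{1/2}\le C\sqrt\sigma.$$

Assign each $x_i\in\Omega$ to its cube, and then to the first ellipsoid of that cube containing it. This partitions $\{i:x_i\in\Omega\}$ into nonempty cells $I$. Let $h_I=h_Q$ for a cell in $Q$. Then
$$\sum_Ih_I^2\le C\sqrt\sigma.\tag{11}$$
Each cell is cut out by a box and at most $C\sigma^{-2}$ ellipsoids. Boxes and ellipsoids have finite Vapnik–Chervonenkis dimension. By Sauer's lemma, all cells that arise from any $f\in\mathcal C$ belong to one deterministic family $\mathcal I$ of at most $(eN)^{C(\sigma)}$ index sets.

*Step 4: rescaling a cell.* For each $I\in\mathcal I$, use John's theorem to fix a point $c_I$ and a matrix $A_I$, possibly singular, such that
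$$c_I+\tfrac14A_IB\subset\operatorname{conv}\{x_i:i\in I\}\subset c_I+A_IB.$$
Write $x_i=c_I+A_Iz_i^I$ with $z_i^I\in B$. These choices do not depend on $f$.

Suppose $I$ is a cell of $f$. Let $\ell$ be a supporting affine function of $f$ at $c_I$, and let $\ell_i$ be one at $x_i$. The convex hull above lies in one of the ellipsoids, so (5) gives $|A_I^{\top}\nabla(\ell_i-\ell)|\le16h_I$. Thus
$$z\mapsto\frac1{16h_I}\max_{i\in I}\big((\ell_i-\ell)(c_I+A_Iz)\big)_+$$
belongs to $\mathcal C$, and its value at $z_i^I$ is $(f-\ell)(x_i)/(16h_I)$. The convex hull also lies in $Q$, so $\|A_I\|\le Cs_Q$. By (10), the function $z\mapsto(g-\ell)(c_I+A_Iz)$ belongs to $(Ch_I/\sigma)\mathcal S$. Therefore $|\sum_{i\in I}\varepsilon_ia_i(f-g)(x_i)|\le h_IZ_I$, where
$$Z_I=16\sup_{\varphi\in\mathcal C}\Big|\sum_{i\in I}\varepsilon_ia_i\varphi(z_i^I)\Big|+\frac C\sigma\sup_{\varphi\in\mathcal S}\Big|\sum_{i\in I}\varepsilon_ia_i\varphi(z_i^I)\Big|.$$

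*Step 5: closing the inequality.* Let $a_I=(a_i)_{i\in I}$. By (8),
$$\mathbb EZ_I\le\big(16\alpha_N+C\sigma^{-1}\sqrt{\log(eN)}\big)|a_I|.$$
Changing $\varepsilon_i$ changes $Z_I$ by at most $C|a_i|/\sigma$. The bounded differences inequality and a union bound over $\mathcal I$ show that $W=\max_{I\in\mathcal I}Z_I/|a_I|$ satisfies
$$\mathbb EW\le16\alpha_N+C(\sigma)\sqrt{\log(eN)}.$$
The cells of a given $f$ are disjoint. So (11) and Cauchy–Schwarz give, simultaneously for all $f\in\mathcal C$,
$$\Big|\sum_i\varepsilon_ia_i(f-g)(x_i)\Big|\le W\sum_Ih_I|a_I|\le C\sigma^{1/4}W|a|.$$
Adding the bound (8) for $g$, we obtain
$$\alpha_N\le C\sigma^{1/4}\alpha_N+C(\sigma)\sqrt{\log(eN)}.$$
Choose $\sigma$ so that $C\sigma^{1/4}\le1/2$. ∎

### C. Functions with $k$ pieces

Nets are taken in the uniform norm on $B$. Bronshtein's theorem [12] states that $\mathcal C$ has a $t$-net of size at most $\exp(Ct^{-d/2})$ for $0<t\le1$. Put $\epsilon=k^{-2/d}$.

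**Lemma 5.** *For $0<\eta\le1$, the class $\mathcal C_k$ has a $C\eta\epsilon$-net of size at most $\exp(Ck\log(2/\eta))$.*

*Proof.* Let $h=2\epsilon$. By Bronshtein's theorem, there are $e^{Ck}$ functions $g$ such that every $f\in\mathcal C$ satisfies $g\le f\le g+h$ on $B$ for one of them. Fix $g$. Let $g^*(y)=\max_{x\in B}(\langle x,y\rangle-g(x))$, which is convex and 1-Lipschitz, and let $G_y(x)=g(x)+g^*(y)-\langle x,y\rangle$.

If $f\in\mathcal C_k$ lies between $g$ and $g+h$, then on $B$ the function $f-g$ is a maximum of at most $k$ functions of the form $(s-G_y)_+$, with $y\in B$ and $0\le s\le h$. Lemma 3 applied to $g^*$ covers $B$ by $Ck$ ellipsoids $E=y_E+A_EB$. For $y=y_E+A_Ez$ and $y'=y_E+A_Ez'$ in $E$, and $s,s'\in[0,h]$, we claim that
$$|(s-G_y)_+-(s'-G_{y'})_+|\le|s-s'|+4h|z-z'|\quad\text{on }B.$$
Indeed, if either term is nonzero at $x$, then $x\in\partial_hg^*(E)$. The difference $G_y(x)-G_{y'}(x)$ lies between $\langle x'-x,y-y'\rangle$ and $\langle x''-x,y-y'\rangle$, where $x'\in\partial g^*(y')$ and $x''\in\partial g^*(y)$. Now (5) proves the claim.

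So the functions $(s-G_y)_+$ have a $C\eta\epsilon$-net of size $Ck\eta^{-d-1}$. This net has at most $(C\eta^{-d-1})^k$ subsets of size at most $k$. ∎

*Proof of Proposition 4.* If $d\ne4$, Dudley's entropy integral [18], Bronshtein's theorem, and Lemma 5 give the bound
$$C|a|\Big(\epsilon\sqrt k+\int_\epsilon^1t^{-d/4}dt\Big)\le C|a|\,\Gamma_d(k).$$

If $d=4$, round each $x_i$ to the nearest point $\bar x_i$ of an $\epsilon$-dense subset of $B$ of size at most $Ck^2$. The differences $f(x_i)-f(\bar x_i)$ are bounded by $\epsilon$. By Lemma 5 and the entropy integral, they contribute at most $C|a|\epsilon\sqrt k=C|a|$.

In $\sum_i\varepsilon_ia_if(\bar x_i)$, group together the terms with the same $\bar x_i$. The grouped coefficients are independent and symmetric, and their sum of squares has mean $|a|^2$. Condition on their absolute values and apply Lemma 4 with at most $Ck^2$ points. ∎

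## Appendix C. Proofs for Section IV – The Minimax Rates

This appendix proves Proposition 3. By Proposition 2, the risk bounds follow from bounds on $\rho(\Psi_k)$. Identify $r\in S$ with $x=(r_2,\dots,r_M)\in B$.

We use the following classical approximation property (cf. [25]).

**(P)** *A convex 1-Lipschitz function $f$ on $\mathbb R^d$ is within $Ck^{-2/d}$ on $B$ of the maximum of $k$ of its supporting affine functions.*

To see this, take $k$ points $z_a$ that are $Ck^{-1/d}$-dense in $2B$, and write $z_a=x_a+y_a$ with $y_a\in\partial f(x_a)$. For $x\in B$ and $y\in\partial f(x)$,
$$f(x)-f(x_a)-\langle y_a,x-x_a\rangle\le\langle y-y_a,x-x_a\rangle\le\tfrac14|x+y-z_a|^2.$$

### A. The upper bound

Let $m=n_2$ and $s(r)=1-r_1$, so that $\langle\mathbf n,r\rangle\ge ms(r)$ and $|x|\le s(r)$. For $\psi\in\Psi_k$, the function $\tilde\psi$ is a maximum of $k$ linear functions of $r$ with coefficients in $[-1,0]$, and $\tilde\psi(e_1)=0$. Hence $-s\le\tilde\psi\le0$, and $\tilde\psi/\sqrt d\in\mathcal C_k$ as a function of $x$.

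An admissible list has $p_as(r^a)\le1/m$ and $\sum_ap_a\le M$. Points with $s(r^a)=0$ contribute nothing. For $j\ge0$, consider the points with $2^{-j-1}<s(r^a)\le2^{-j}$. For these points $2^jx^a\in B$, and $\sum_a(2^{-j}p_a)^2\le2^{1-j}M/m$. The class $\mathcal C_k$ is invariant under $f\mapsto2^jf(2^{-j}\,\cdot)$. Applying Proposition 4 and summing over $j$ gives
$$\rho(\Psi_k)\le C\,\Gamma_d(k)/\sqrt m\qquad(k<\infty).$$

A supporting affine function of $\psi\in\Psi_\infty$ is a convex combination of its pieces. So by (P), $\psi$ is within $Cm^{-2/d}$ of a member of $\Psi_m$. Consequently
$$\rho(\Psi_\infty)\le\rho(\Psi_m)+Cm^{-2/d}\le C\,\Gamma_d(m)/\sqrt m.$$

### B. The tail bound

We have $\Delta_k(\hat\nu,\nu)\le U+V$, where
$$U=\sup_{\psi\in\Psi_k}\Big|\sum_iv_i\tilde\psi(R_i)-\int\tilde\psi\,d\nu\Big|,\qquad V=\sum_i|w_i-v_i|\,s(R_i).$$
Since $v_is(R_i)\le1/m$ and $\sum_iw_is(R_i)\le d$, Cauchy–Schwarz gives
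$$V^2\le T\sum_iv_i(v_i+w_i)s(R_i)^2\le\frac Tm(2d+V).$$
Thus $V\le\sqrt{2dT/m}+T/m$. By Lemma 1, $T\le45d+32x$ with probability at least $1-e^{-x}$.

The sum in $U$ has mean $\int\tilde\psi\,d\nu$ by (1), because $\tilde\psi$ vanishes where $\langle\mathbf n,r\rangle=0$. The weights $v_i/\max\{1,\sum_{i'}v_{i'}\}$ are admissible, and $\mathbb E\sum_iv_i\le M$. Symmetrization therefore gives $\mathbb EU\le2(M+1)\rho(\Psi_k)$.

We use the Klein–Rio inequality [24]. If $Z$ is a countable supremum of sums of independent centered terms in $[-1,1]$, each sum having variance at most $\varsigma^2$, then
$$\mathbb P\{Z\ge\mathbb EZ+y\}\le\exp\Big(-\frac{y^2}{2\varsigma^2+4\mathbb EZ+3y}\Big).$$
It applies to $Z=mU$ with $\varsigma^2=md$. So $U\le2\mathbb EU+C(\sqrt{x/m}+x/m)$ with probability at least $1-e^{-x}$. This proves the tail bound for $x\le m$. For $x>m$ it follows from $\Delta_k\le1$.

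### C. The lower bound

Fix $l$ and work in the face spanned by $e_1,\dots,e_l$. In this subsection $d$ denotes $l-1$.

Any list of at most $n_l$ points of this face with weights $1/n_l$ is admissible. Take $N\le n_l$ points $x_a$ and repeat each one $\lfloor n_l/N\rfloor$ times. Symmetry, Jensen's inequality, and Khintchine's inequality give
$$\rho(\Psi_k)\ge\frac c{\sqrt{n_lN}}\,\mathbb E\sup_{\psi\in\Psi_k}\Big|\sum_{a=1}^N\varepsilon_a\tilde\psi(x_a)\Big|.\tag{12}$$
For $N=1$, use the point $(e_1+e_2)/2$ and $\psi=\max\{r_1,r_2\}/2$. This gives $\rho(\Psi_k)\ge c/\sqrt{n_l}$, which suffices if $d\le3$ or if $k\wedge n_l$ is bounded by a constant.

Suppose $d\ge4$. Fix a cube $Q_0$ in the interior of the face. Let the $x_a$ be the centers of its $N=2^{dJ}$ dyadic subcubes of generation $J\ge1$. We construct below a smooth random function $\varphi$, supported in $Q_0$, with
$$\|\nabla^2\varphi\|\le2,\qquad\mathbb E\sum_a\varepsilon_a\varphi(x_a)\ge c\sqrt N\,\Gamma_d(N),\tag{13}$$
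where $\|\cdot\|$ is the Frobenius norm.

This suffices. Indeed, $\tilde\varphi=\varphi$, and $\varphi$ is the difference of the convex functions $\varphi+|x|^2$ and $|x|^2$, which are $C$-Lipschitz on $B$. Apply (P) to their Lipschitz convex extensions from $B$. On the face, each is within $Ck^{-2/d}$ of a maximum of $k$ affine functions bounded by $C$. Such a maximum equals $C'\psi$ plus a constant, where $\psi\in\Psi_k$ has the uniform prior on $l$ hypotheses. So the expectation in (12) is at least
$$c\sqrt N\,\Gamma_d(N)-CNk^{-2/d}.$$
Let $N$ be the largest power of $2^d$ not exceeding $c'(k\wedge n_l)$. If $c'$ is small enough, the second term is at most half the first, and the lower bound follows.

It remains to prove (13). Fix a smooth function $b$ supported in $(-\frac12,\frac12)^d$ that is odd in the first coordinate, even in the others, nonnegative on $[0,\frac12]^d$, and at least $1$ on $[\frac18,\frac38]^d$. For a dyadic cube $Q$ of generation $j<J$, with center $x_Q$ and side $s_Q$, put
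$$b_Q(x)=s_Q^2\,b\big((x-x_Q)/s_Q\big).$$
Let $S_Q$ be the sum of the signs $\varepsilon_a$ in the half of $Q$ with larger first coordinate, minus their sum in the other half. It is a sum of $N_j=N2^{-dj}$ independent signs.

Let $\mathcal G_j$ be the $\sigma$-field generated by the sums of the signs over the cubes of generation $j$. Reflection in $Q$ shows that $S_Q$ is conditionally symmetric given $\mathcal G_j$. Exchangeability of the signs within each child of $Q$ gives
$$\mathbb E\Big[\sum_a\varepsilon_ab_Q(x_a)\,\Big|\,\mathcal G_{j+1}\Big]=\beta_js_Q^2S_Q,\tag{14}$$
where $\beta_j\ge2^{-d}$ is the average of $b$ over the rescaled grid points in $[0,\frac12]^d$.

If $d\ge5$, take $\varphi=c\sum_Q\operatorname{sign}(S_Q)b_Q$, summed over generation $J-1$. By (14), the expectation in (13) is at least $cN^{1-2/d}$, as required.

If $d=4$, we use a stopping construction of the kind introduced in [14]. Let $\eta=c_0/\sqrt J$ and $\varphi_0=0$. Call a cube $Q$ of generation $j$ *active* if $\|\nabla^2\varphi_j\|\le1$ throughout $Q$, and set
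$$\varphi_{j+1}=\varphi_j+\eta\sum_{Q\text{ active, generation }j}\operatorname{sign}(S_Q)\,b_Q.$$
Then $\varphi_j$ is $\mathcal G_j$-measurable, and by induction $\|\nabla^2\varphi_j\|\le1+C\eta\le2$.

For fixed $x$, the sequence $\nabla^2\varphi_j(x)$ is a martingale with increments of norm at most $C\eta$, so $\mathbb E\|\nabla^2\varphi_j(x)\|^2\le Cc_0^2$. The oscillation of $\nabla^2\varphi_j$ on a cube of generation $j$ is at most $C\eta\sum_{i<j}2^{i-j}\le C\eta$. If $c_0$ is small enough, Chebyshev's inequality shows that each cube is inactive with probability at most $1/4$. Hence
$$\mathbb E\big[|S_Q|\,1\{Q\text{ active}\}\big]\ge\Big(\frac1{\sqrt3}-\frac12\Big)\sqrt{N_j}.$$
By (14), the function $\varphi=\varphi_J$ satisfies
$$\mathbb E\sum_a\varepsilon_a\varphi(x_a)\ge c\eta\sum_{j<J}16^j\,4^{-j}\sqrt{N16^{-j}}=c\eta J\sqrt N\ge c\sqrt{N\log(eN)}.$$
This proves (13) and completes the proof of Proposition 3. ∎
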